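\documentclass{moriond}

\def\Journal#1#2#3#4{{#1} {\bf #2}, #3 (#4)}
\def\NPB{{\em Nucl. Phys.} B}
\def\PLB{{\em Phys. Lett.} B}
\def\PRL{\em Phys. Rev. Lett.}
\def\PRD{{\em Phys. Rev.} D}
\def\JPG{{\em J. Phys.} G}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\vspace*{4cm}
\title{HELICITY SUPPRESSION OF THE $b\to u$ AMPLITUDES IN TWO-BODY CHARMED $B$ MESON DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{ }

\maketitle
\abstracts{
We study the decays $\overline B_{u,d,s}\to\overline D^{(*)}P$ and $\overline DV$ induced by the $b\to u$ transition. They make up 73 of the 120 modes predicted in the factorization assisted topological amplitude approach, where their nonperturbative parameters have so far been set equal to those of the $b\to c$ modes. We derive a helicity selection rule in the soft-collinear effective theory, to all orders in $\alpha_s$. The term of order $\Lambda/m_{b,c}$ that dominates the color-suppressed and $W$-exchange $b\to c$ amplitudes is absent from all 73 modes, so the two sets of parameters differ by a power of the heavy quark mass. We then obtain the ratio of the two color-suppressed parameters from interference data, without form factors or decay constants. Its modulus is $0.63\pm0.07$ in an annihilation-free channel, and $0.64\pm0.03$ from four channels when annihilation is neglected. The purely color-suppressed $b\to u$ rates fall by a factor of 2.4. The same data fix the sign of the $b\to c$ strong phases, which branching fractions leave open.}

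\section{Introduction}\label{sec:1}

Charmed two-body $B$ decays proceed through $b\to c\bar uq$ or $b\to u\bar cq$ with $q=d,s$, and the interference of the two transitions measures the CKM angle $\gamma$. The $b\to c$ modes are well understood in an expansion in $\Lambda/Q$, where $\Lambda$ is the hadronic scale and $Q$ stands for $m_b$, $m_c$ or the energy of the light meson. The color-favored amplitude $T_c$ factorizes~\cite{BBNS,BPS}. Mantry, Pirjol and Stewart~\cite{MPS} showed in the soft-collinear effective theory (SCET) that the color-suppressed and $W$-exchange amplitudes $C_c$ and $E_c$ are both of order $\Lambda/Q$ relative to $T_c$. They arise when the energetic $\bar uq$ pair exchanges a quark with the soft cloud of the heavy meson. For $C_c$ this mechanism exceeds naive factorization by a factor $Q/\Lambda$.

We know of no corresponding result for the $b\to u$ modes. They have been estimated in the perturbative QCD approach~\cite{Zou} and in a rescattering model~\cite{Chua}. A flavor $SU(3)$ analysis of $\overline B\to DP$~\cite{Davies} was recently extended to $\overline B\to\overline DP$~\cite{BBL} by treating the $b\to u$ diagrams as independent unknowns. That fit fails by more than $5\sigma$ in the symmetry limit, and describes the data with breaking effects of about $60\%$.

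The factorization assisted topological amplitude (FAT) approach~\cite{LLY} is more economical. Refs.~\cite{Zhou,LuZhou} fitted four parameters to 31 branching fractions of $b\to c$ modes and predicted 120 modes. For the 73 modes of $b\to u$ type they assumed that the same four parameters apply. The 2025 analysis of Ref.~\cite{OuYang} uses an updated fit and keeps this assumption.

In this work we remove the assumption. We first show that the quark exchange mechanism cannot produce a pseudoscalar or a longitudinal vector meson in a $b\to u$ decay. The argument uses the method of Beneke and Feldmann~\cite{BF} for counting operators by dimension and boost weight, together with an adaptation of the helicity conservation argument of Brodsky and Lepage~\cite{BL}. We then determine the color-suppressed $b\to u$ parameters from data.

\section{The Amplitudes of $\overline B\to\overline D^{(*)}P(V)$ decays in the Heavy Quark Limit}\label{sec:2}

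Four diagrams occur in the $b\to u$ transition: the tree diagrams $T_u$ and $C_u$, the $W$-exchange diagram $E_u$ and the annihilation diagram $A_u$. In the FAT approach the two color-suppressed amplitudes are~\cite{Zhou}
\bea
C_c^{DP}&=&i{G_F\over\sqrt2}V_{cb}V_{uq}^*\,f_D(m_B^2-m_P^2)F_0^{B\to P}(m_D^2)\,\chi_c^Ce^{i\phi_c^C},\label{Cc}\\
C_u^{\overline DP}&=&i{G_F\over\sqrt2}V_{ub}V_{cq}^*\,f_D(m_B^2-m_P^2)F_0^{B\to P}(m_D^2)\,\chi_u^Ce^{i\phi_u^C}.\label{Cu}
\eea
The hadronic prefactor is likewise common to the two transitions in the $D^*P$ and $DV$ modes, and in the $E$ diagrams, whose parameters are $\chi^E_{c,u}$ and $\phi^E_{c,u}$. In all these modes the light meson $M$ has helicity zero.

Our main result is the following selection rule. {\em Let $Q\to\infty$ at fixed $m_c/m_b$, and let $M$ have helicity zero. With the CKM factors removed, to all orders in $\alpha_s$ and up to logarithms,}
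\be
{{\cal A}(\overline B\to\overline D^{(*)}M)\over T_c}=O\!\left({\Lambda^2\over Q^2}\right).\label{rule}
\ee
It holds for every topology and every light meson, including flavor singlets. Flavor $SU(3)$ is not used, and $m_s$ may be of order $\Lambda$.

We derive Eq.~(\ref{rule}) under the usual assumptions of SCET for exclusive decays~\cite{MPS,BF}. The relevant modes are hard, hard-collinear, collinear and soft. Leading-power interactions between soft and collinear fields are absorbed in Wilson lines. Convolution integrals diverge at most logarithmically, so that they do not change powers of $\Lambda$.

\medskip\noindent{\em Power counting.}
Let $M$ move along the $z$ axis, with $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. Integrating out the scale $Q^2$ turns the weak Hamiltonian into products of two heavy quark fields, a hard-collinear operator $O_I$, and possibly further soft fields, derivatives or light quark masses. We denote the total dimension of these further factors by $D$. Integrating out the scale $Q\Lambda$ then turns $O_I$ into a collinear operator $O_c$ and a soft operator $O_s$, convoluted with a jet function. The heavy quark velocities do not enter the second step. It is therefore invariant under boosts along the $z$ axis and rotations about it.

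Give each object its mass dimension $d$ and boost weight $\beta$, with $\beta=1$ for $\bar n\cdot\partial$ and $\beta=-1$ for $n\cdot\partial$. The collinear quark field $\xi$ has $\beta=1/2$. The soft quark field has components $q_+$ and $q_-$ with $\beta=-1/2$ and $1/2$, where $q_+$ has the spinor structure of a particle moving along $-z$. Define the twist as $\tau=d-\beta$ for collinear and hard-collinear objects, and as $\tau=d+\beta$ for soft ones. The building blocks, dressed with Wilson lines, are
\be
\begin{array}{l|ccc|c}
 &\tau=0&\tau=1&\tau=2&\mbox{size}\\ \hline
\mbox{collinear}&\bar n\cdot\partial&\xi,\ A_\perp,\ \partial_\perp&n\cdot A,\ n\cdot\partial&\Lambda^\tau\\
\mbox{soft}&n\cdot\partial&q_+,\ A_\perp,\ \partial_\perp,\ m_q&q_-,\ \bar n\cdot A,\ \bar n\cdot\partial&\Lambda^d
\end{array}
\ee
Up to logarithms, the jet function is homogeneous of degree $-a$ in the soft momenta $n\cdot k$ and of degree $-b$ in the collinear momenta $\bar n\cdot p$. The number $a$ is an integer, because the integrands are rational and odd powers of transverse loop momenta integrate to zero. Equating dimensions and boost weights gives
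\be
d_I=d_c+d_s-a-b,\qquad \beta_I=\beta_c+\beta_s+a-b,
\ee
and hence $2a=\tau_c+d_s-\beta_s-\tau_I$. Apart from the heavy quark fields and the states, which are common to all terms, the weak operator has the size $\Lambda^N$ with
\be
N=D+\tau_c+d_s-a=D+{\tau_I+\tau_c+\tau_s\over2}.\label{N}
\ee
The first form shows that $N$ is an integer if the number of soft light quark fields is even, and a half-integer if it is odd.

The weak operator can also appear in a time-ordered product with soft-collinear vertices of the Lagrangian. Such a vertex has $d=4$ and $\beta=0$, so Eq.~(\ref{N}) applies with $D=0$ and $\tau_I=4$. Including the measure $d^4x\sim\Lambda^{-3}$, it contributes a factor $\Lambda^\nu$ with
\be
\nu={\tau_c+\tau_s\over2}-1\ge1.\label{nu}
\ee
The inequality holds because conservation of $\bar n\cdot p$ and $n\cdot k$ requires at least two collinear and two soft fields. The total power $N_{\rm tot}=N+\sum\nu$ is an integer, since the soft matrix element contains an even number of light quark fields.

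These rules reproduce the known cases. For $T_c$ one has $(\tau_I,\tau_c,\tau_s)=(2,2,0)$ and $N_{\rm tot}=2$. The short-distance part of $C_c$ and $E_c$ has $(2,2,2)$, and their long-distance part has $N=2$ and $\nu=1$. Both give $N_{\rm tot}=3$, as in Ref.~\cite{MPS}. To establish Eq.~(\ref{rule}) we must exclude $N_{\rm tot}\le3$ for $b\to u$.

\medskip\noindent{\em The possible terms.}
The transition $b\to u\bar cq$ creates two units of light quark number. Both must end in the soft sector, because $\overline B$ contains a light antiquark and $\overline D^{(*)}$ a light quark. The large momentum of $M$ must leave the weak vertex, so $\tau_I\ge1$ and $\tau_c\ge1$. Let $k$ be the number of soft light quark fields attached directly to the hard vertex, so that $D\ge3k/2$. If $k=0$, then $O_I$ contains both light quarks and $\tau_I\ge2$.

Suppose first that no vertex is inserted. Then $O_c$ creates $M$, so it has quark number zero and $\tau_c\ge2$. There are at least two soft quark fields, so $\tau_s\ge2-k$. Eq.~(\ref{N}) gives $N\ge3$ for $k=0$, $N\ge7/2$ for $k=1$, and $N\ge9/2$ for $k\ge2$. The only candidate is
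\be
O_I=\bar\xi\,\bar\xi,\qquad O_s=\bar q_+\bar q_+,\qquad O_c=\bar\xi\,\xi\ \ \mbox{or}\ \ A_\perp A_\perp,\qquad D=0.\label{short}
\ee

Suppose next that a vertex is inserted. For $k\ge1$ we have $N\ge5/2$ and thus $N_{\rm tot}>3$. For $k=0$ the product $O_cO_s$ contains at least two quark fields, so $N\ge2$. Hence $N_{\rm tot}\le3$ requires $N=2$ and a single vertex with $\nu=1$. In that case $O_cO_s$ consists of exactly two quark fields. An even number of them are soft and at least one is collinear, so both are collinear. The vertex must then transfer both units of quark number. Writing it as a product $V_cV_s$ of collinear and soft parts, the only candidate is
\be
O_I=\bar\xi\,\bar\xi,\qquad O_c=\bar\xi\,\bar\xi,\qquad V_c=\xi\,\xi,\qquad V_s=\bar q_+\bar q_+,\qquad D=0.\label{long}
\ee
Neither candidate contains a transverse derivative, a quark mass or a field $q_-$.

\medskip\noindent{\em Conservation of collinear helicity.}
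Assign the chiral charge $-1/2$ to $\bar\psi_L$ and $\psi_R$, and $+1/2$ to $\psi_L$ and $\bar\psi_R$. Without mass insertions this charge is conserved along every light quark line, in both matching steps. The angular momentum $J_z$ added to a state by a collinear quark field equals its chiral charge. For $q_+$ and $\bar q_+$ it is minus the chiral charge, because their spinors describe motion along $-z$. A field $A_\perp$ adds $\pm1$. There is no orbital contribution, since all fields of a given operator lie at the same transverse position.

Let $h_0$ be the chiral charge of the two-quark operator $O_I$, which is also its $J_z$. Let $h_q$ and $h_s$ be the chiral charges of the collinear and soft quark fields after matching, and $h_g$ the $J_z$ of the collinear gluon fields. Chirality conservation and rotational invariance require
\be
h_q+h_s=h_0,\qquad h_q+h_g-h_s=h_0.\label{cons}
\ee
The collinear operator has $J_z=h_q+h_g$. Setting $h_g=0$ or $h_q=0$ in Eq.~(\ref{cons}) gives
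\be
J_z=h_0\quad\mbox{for two quark fields},\qquad J_z=2h_0\quad\mbox{for two gluon fields}.\label{hel}
\ee
The weak vertex involves four different flavors. Both light quark lines therefore leave the hard subdiagram, and they do so as left-handed fields at any loop order. Thus
\be
b\to c:\ \ O_I=\bar\xi_L^{\,q}\,\xi_L^u,\ \ h_0=0;\qquad\qquad
b\to u:\ \ O_I=\bar\xi_L^{\,q}\,\bar\xi_L^{\,u},\ \ h_0=-1.
\ee
The operator $O_c$ in Eq.~(\ref{short}) has $J_z=-1$ or $-2$. Its matrix element between the vacuum and a meson of helicity zero vanishes.

\medskip\noindent{\em The time-ordered product.}
The term~(\ref{long}) needs a further step. Its vertex sits at a transverse distance $x_\perp$ from the weak operator, which could supply orbital angular momentum. The collinear factor is
\be
\Psi(x_\perp)=\int d(n\cdot x)\,\langle M|\,T\{V_c(x)\,O_c(0)\}\,|0\rangle\Big|_{\bar n\cdot x=0}.
\ee
The multipole expansion sets $\bar n\cdot x=0$ here, because the soft fields vary on the scale $1/\Lambda$ in this coordinate and the collinear fields on the scale $Q/\Lambda^2$. The two operators are thus at equal light-front time.

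The operator $\widehat V(x_\perp)=\int d(n\cdot x)\,V_c(x)$ has quark number $-2$ and carries no net $\bar n\cdot p$. Every collinear parton has $\bar n\cdot p>0$, so $\widehat V|0\rangle=0$. Whatever weights are given to the two orderings at equal time, it follows that
\be
\Psi(x_\perp)\propto\langle M|\,[\widehat V(x_\perp),O_c(0)]\,|0\rangle
=\delta^2(x_\perp)\,\langle M|O_c'|0\rangle .\label{comm}
\ee
In the last step we used the gauge $\bar n\cdot A=0$ and the canonical light-front anticommutator~\cite{KS} $\{\xi(x),\xi^\dagger(0)\}\propto\delta(n\cdot x)\,\delta^2(x_\perp)$. The operator $O_c'$ is the bilinear $\bar\xi\,\xi$ left after one contraction. Eq.~(\ref{cons}) applies to the Lagrangian vertex with $h_0=0$, so $V_c$ has $J_z=0$. Therefore $O_c'$ has the same $J_z=-1$ as $O_c$, and $\Psi$ vanishes for a meson of helicity zero. No term with $N_{\rm tot}\le3$ remains, which proves Eq.~(\ref{rule}).

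\medskip
The rule can be checked at lowest order. Exchange of one hard-collinear gluon gives the structure $(\bar q\gamma_\perp^\mu T^a\xi)(\bar q\gamma_{\perp\mu}T^a\xi)$. Each bracket has $J_z=+1$ for left-handed fields and $J_z=-1$ for right-handed ones, so the two brackets have opposite chirality. Once $\xi_L$ has absorbed a quark from the weak vertex, the remaining collinear bilinear is chiral-odd and creates only a transverse meson. In the $b\to c$ case the structure is $(\bar\xi\gamma_\perp^\mu T^aq)(\bar q\gamma_{\perp\mu}T^a\xi)$. It pairs equal chiralities and leaves the chiral-even bilinear of Ref.~\cite{MPS}.

The power in Eq.~(\ref{rule}) cannot be raised in general. At large $N_c$ the amplitude $T_u$ factorizes, and the scalings $f_D\sim\Lambda^{3/2}$, $F^{B\to M}\sim\Lambda^{3/2}$ and $f_M\sim\Lambda$ give $T_u/T_c\sim\Lambda^2/Q^2$. Combining Eq.~(\ref{rule}) with Ref.~\cite{MPS}, and barring an accidental zero of the leading $b\to c$ terms, we obtain
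\be
{\chi_u^C\over\chi_c^C}=O\!\left({\Lambda\over Q}\right),\qquad
{\chi_u^E\over\chi_c^E}=O\!\left({\Lambda\over Q}\right).\label{ratio}
\ee
The ratios that were set to one in Refs.~\cite{Zhou,LuZhou,OuYang} tend to zero in the heavy quark limit.

\section{Numerical results and discussion}\label{sec:3}

Eq.~(\ref{ratio}) does not give the size of these ratios at the physical charm mass, where power counting is a poor numerical guide. For example, the rates of $\overline B^0\to D_s^-\pi^+$ and $D^+K^-$ give $|T_u/T_c|\simeq0.8$ after the CKM factors are removed. We therefore extract
\be
\zeta={\chi_u^C\over\chi_c^C}\,e^{i(\phi_u^C-\phi_c^C)}
\ee
from data. The only part of the FAT hypothesis that we use is that $\zeta$ is the same in all channels.

Measurements of $\gamma$ also determine the ratios
\be
{{\cal A}(\overline B\to\overline D^{(*)0}M)\over{\cal A}(\overline B\to D^{(*)0}M)}=z\,e^{-i\gamma},\qquad z=re^{i\delta}.
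\ee
We write $z_0$ for the neutral strange modes, where the ratio is $C_u/C_c$, and $z_-$ for the $B^-$ modes, where it is $(C_u+A_u)/(T_c+C_c)$. The prefactors of Eqs.~(\ref{Cc}) and (\ref{Cu}) cancel, so that
\be
z_0=\eta R_b\,\zeta,\qquad z_-=\eta R_b\,\zeta\,w\quad(\mbox{for }A_u=0),\qquad
w={C_c\over T_c+C_c}=|w|e^{-i\theta}.\label{z}
\ee
Here $R_b=|V_{ub}V_{cs}/V_{cb}V_{us}|=0.387\pm0.008$~\cite{PDG}. The experimental convention $CP|D^0\rangle=|\overline D^0\rangle$ implies $C|D^0\rangle=-|\overline D^0\rangle$. Since the axial current is even under $C$ and the vector current is odd, $\eta=-1$ for $DK^{(*)}$ and $\eta=+1$ for $D^*K$ with $D^*\to D\pi^0$. For $D\pi$ the CKM factors give $\eta=+|V_{us}/V_{ud}|^2=0.0533$.

Let $t$ and $c$ be the widths of $\overline B^0\to D^+K^-$ and $D^0\overline K^0$ divided by that of $B^-\to D^0K^-$, and similarly for $D^*K$ and $DK^*$. Isospin symmetry gives $t=|1-w|^2$ and $c=|w|^2$, and hence
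\be
|w|=\sqrt c,\qquad\cos\theta={1+c-t\over2\sqrt c}.\label{w}
\ee
For $D\pi$ we use the width of $D^+\pi^-$ and twice that of $D^0\pi^0$. This yields $(C_c-E_c)/(T_c+C_c)$ in place of $w$. The $D_s^+K^-$ rate gives $|E_c/(T_c+C_c)|\simeq0.08$, and we assign $0.08/\sqrt2$ as an error on each component of $w$.

The branching fractions of the $B^-$, color-favored $\overline B^0$ and color-suppressed $\overline B^0$ modes are, in units of $10^{-4}$,
\be
\begin{array}{llll}
DK:&3.64\pm0.15,&2.05\pm0.08,&0.55\pm0.04,\\
D\pi:&46.1\pm1.0,&25.1\pm0.8,&2.67\pm0.09,\\
D^*K:&4.20\pm0.34,&2.14\pm0.16,&0.36\pm0.12,\\
DK^*:&5.3\pm0.4,&4.5\pm0.7,&0.42\pm0.06.
\end{array}
\ee
The first two lines are the averages listed in Ref.~\cite{BBL}, and the last two those in Ref.~\cite{Zhou}. The $B^-$ to $\overline B^0$ lifetime ratio is 1.076. The $K_S$ modes are measured without flavor tagging and include the $b\to u$ rate, so we divide them by $1+|z_0|^2=1.06$.

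We take $r$ and $\delta$ from the 2022 LHCb combination~\cite{LHCb22}. The most recent one~\cite{LHCb26} has not been used, and can be inserted in Eq.~(\ref{z}) in the same way. For $D\overline K^{*0}$ the values $r=0.249^{+0.022}_{-0.025}$ and $\delta=(198\pm10)^\circ$ refer to a window around the resonance. Following the Dalitz plot analysis~\cite{Dalitz}, we divide this $r$ by $1.02\pm0.06$ and subtract $0.02\pm0.11$~rad from $\delta$. The results are shown in Table~\ref{tab}. Errors are added in quadrature, and correlations are neglected.

\begin{table}[htb]
\caption{Determination of $\zeta$ from Eqs.~(\ref{z}) and (\ref{w}). Angles are in degrees. The common $2\%$ error from $R_b$ is not included. Annihilation is absent in the first row and neglected in the others.}
\label{tab}
\begin{center}
\small
\begin{tabular}{l|cc|cc|cc}
\hline
Mode&$r$&$\delta$&$|w|$&$\theta$&$|\zeta|$&$\arg\zeta$\\ \hline
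$D\overline K^{*0}$&$0.244\pm0.028$&$197\pm12$&&&$0.63\pm0.07$&$17\pm12$\\
$DK^-$&$0.0972\pm0.0022$&$127.3\pm3.5$&$0.392\pm0.016$&$46\pm4$&$0.64\pm0.03$&$-7\pm5$\\
$D^*K^-$&$0.098\pm0.018$&$308^{+12}_{-25}$&$0.295\pm0.051$&$24^{+17}_{-24}$&$0.86\pm0.22$&$-28^{+21}_{-35}$\\
$D\pi^-$&$0.0049\pm0.0006$&$294\pm10$&$0.353\pm0.056$&$40\pm10$&$0.67\pm0.13$&$-26\pm14$\\ \hline
$DK^{*-}$&$0.108\pm0.018$&$34^{+20}_{-15}$&$0.292\pm0.024$&$73\pm16$&$0.96\pm0.18$&$-73^{+26}_{-22}$\\ \hline
\end{tabular}
\end{center}
\end{table}

The first row needs neither universality nor a model of annihilation. It differs from $|\zeta|=1$ by about five standard deviations, in the direction indicated by Eq.~(\ref{ratio}). The $DK^-$ mode gives the same modulus with a different light meson. The weighted mean of the first four rows is
\be
|\zeta|=0.64\pm0.03,\qquad\arg\zeta=(-7\pm4)^\circ,\label{fit}
\ee
with $\chi^2/d.o.f.=7.9/6$. Where errors are asymmetric we used the side facing the mean.

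Eq.~(\ref{w}) leaves the sign of $\theta$ open, and Table~\ref{tab} takes it positive. This choice can be justified without neglecting $A_u$. The isospin triangle of the $b\to u$ modes~\cite{iso} implies
\be
{\cal B}(B^-\to D^-\overline K^0)=|z_--wz_0|^2\,{\cal B}(B^-\to D^0K^-).\label{ann}
\ee
We insert $z_0$ from the first row of the table. For $\theta=-46^\circ$ the result is $(9.7\pm1.9)\times10^{-6}$, well above the experimental limit~\cite{PDG} of $2\times10^{-6}$. For $\theta=+46^\circ$ it is $0.6\times10^{-6}$. Since ${\rm Im}\,w$ and ${\rm Im}(C_c/T_c)$ have the same sign, $\phi_c^C$ is negative. A fit to branching fractions is unchanged when all strong phases are reversed. The interference data therefore select the complex conjugate of the solution quoted in Refs.~\cite{Zhou,LuZhou}. With $\chi_c^C=0.48\pm0.01$ from that fit, we have
\be
\phi_c^C\simeq-57^\circ,\qquad\phi_c^E\simeq-124^\circ,\qquad
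\chi_u^C=0.31\pm0.02,\qquad\phi_u^C=(-63\pm6)^\circ.
\ee

The $DK^{*-}$ mode agrees less well, and we left it out of the mean for the following reason. In the $DK^*$ system every quantity on the right of Eq.~(\ref{ann}) is measured, so the relation rests on isospin alone. The central values require ${\cal B}(B^-\to D^-\overline K^{*0})$ to be about $9\times10^{-6}$ or more, while the limit~\cite{LHCbA} is $4.9\times10^{-7}$. No isospin-symmetric amplitudes can reproduce these central values, although the errors are still large. Including the mode would change Eq.~(\ref{fit}) by less than $0.01$ and $2^\circ$, and would give $\chi^2/d.o.f.=17/8$.

Each purely color-suppressed $b\to u$ rate is now a fixed multiple of its $b\to c$ partner. The factor is $R_b^2|\zeta|^2=0.062\pm0.005$ for $q=s$ and $(1.76\pm0.15)\times10^{-4}$ for $q=d$. For the $\overline B_s^0$ modes we use~\cite{PDG} ${\cal B}(D^0\phi)=(2.30\pm0.25)\times10^{-5}$, again divided by 1.06, and ${\cal B}(D^0K^0)=(4.3\pm0.9)\times10^{-4}$. Neglecting the $B_s$ width difference, we predict
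\bea
{\cal B}(\overline B^0\to\overline D^0\overline K^0)&=&(3.2\pm0.4)\times10^{-6},\\
{\cal B}(\overline B^0\to\overline D^{*0}\overline K^0)&=&(2.1\pm0.7)\times10^{-6},\\
{\cal B}(\overline B_s^0\to\overline D^0\phi)&=&(1.3\pm0.2)\times10^{-6},\\
{\cal B}(\overline B_s^0\to\overline D^0K^0)&=&(7.6\pm1.7)\times10^{-8}.
\eea
These are smaller by a factor $1/|\zeta|^2=2.4$ than the values obtained with equal parameters and the same inputs. The first is essentially the known estimate from isospin without annihilation~\cite{GGSSZ}. The others test the universality of $\zeta$, as does the prediction $r=0.25\pm0.01$ for $B_s\to D\phi$ in place of $0.39$. The errors do not cover annihilation or a channel dependence of $\zeta$. If only the annihilation-free row of Table~\ref{tab} is used, the factor $0.062\pm0.005$ becomes $0.060\pm0.014$.

\section{Conclusions}\label{sec:4}

We have derived a selection rule for the charmed two-body $B$ decays induced by $b\to u$, to all orders in $\alpha_s$ within SCET. At order $\Lambda/Q$, quark exchange with the soft cloud preserves the helicity of the energetic quark pair, which is $0$ for $b\to c$ and $-1$ for $b\to u$. All $b\to u$ amplitudes with a pseudoscalar or longitudinal vector meson are consequently at most of order $\Lambda^2/Q^2$. The equality of the $b\to u$ and $b\to c$ parameters assumed in the FAT approach thus fails in the heavy quark limit.

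For the color-suppressed diagram the equality also fails in the data. A single ratio of modulus $0.64\pm0.03$ describes the interference parameters of four channels, and the $b\to c$ strong phases are found to be negative. We have not refitted the $b\to c$ branching fractions, and for $E_u$ and $A_u$ we have obtained the power suppression but no numerical value. Measurements of $B_s\to D\phi$ and $B^0\to DK_S$, and better data on the $B\to DK^*$ isospin triangles, can test these results at LHCb and Belle~II.

\section*{References}
\begin{thebibliography}{99}
\bibitem{BBNS} M. Beneke, G. Buchalla, M. Neubert and C.T. Sachrajda, \Journal{\NPB}{591}{313}{2000}.
\bibitem{BPS} C.W. Bauer, D. Pirjol and I.W. Stewart, \Journal{\PRL}{87}{201806}{2001}.
\bibitem{MPS} S. Mantry, D. Pirjol and I.W. Stewart, \Journal{\PRD}{68}{114009}{2003}.
\bibitem{Zou} H. Zou, R.H. Li, X.X. Wang and C.D. L\"u, \Journal{\JPG}{37}{015002}{2010}.
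\bibitem{Chua} C.K. Chua and W.S. Hou, \Journal{\PRD}{77}{116001}{2008}.
\bibitem{Davies} J. Davies, S. Schacht, N. Skidmore and A. Soni, arXiv:2403.04878.
\bibitem{BBL} B. Bhattacharya, R. Boumris and D. London, arXiv:2610.20611.
\bibitem{LLY} H.n. Li, C.D. L\"u and F.S. Yu, \Journal{\PRD}{86}{036012}{2012}.
\bibitem{Zhou} S.H. Zhou, Y.B. Wei, Q. Qin, Y. Li, F.S. Yu and C.D. L\"u, \Journal{\PRD}{92}{094016}{2015}.
\bibitem{LuZhou} C.D. L\"u and S.H. Zhou, arXiv:1605.08546.
\bibitem{OuYang} J. Ou-Yang, R.H. Li and S.H. Zhou, arXiv:2506.14675.
\bibitem{BF} M. Beneke and T. Feldmann, \Journal{\NPB}{685}{249}{2004}.
\bibitem{BL} S.J. Brodsky and G.P. Lepage, \Journal{\PRD}{24}{2848}{1981}.
\bibitem{KS} J.B. Kogut and D.E. Soper, \Journal{\PRD}{1}{2901}{1970}.
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), \Journal{\PRD}{110}{030001}{2024} and 2025 update.
\bibitem{LHCb22} LHCb Collaboration, LHCb-CONF-2022-003, Table 3.
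\bibitem{LHCb26} R. Aaij {\it et al.} (LHCb Collaboration), arXiv:2611.26449.
\bibitem{Dalitz} R. Aaij {\it et al.} (LHCb Collaboration), \Journal{\PRD}{93}{112018}{2016}.
\bibitem{iso} M. Gronau and J.L. Rosner, \Journal{\PLB}{439}{171}{1998}; J.H. Jang and P. Ko, \Journal{\PRD}{58}{111302}{1998}.
\bibitem{LHCbA} R. Aaij {\it et al.} (LHCb Collaboration), \Journal{\PRD}{93}{051101}{2016}.
\bibitem{GGSSZ} M. Gronau, Y. Grossman, N. Shuhmaher, A. Soffer and J. Zupan, \Journal{\PRD}{69}{113003}{2004}.
\end{thebibliography}

\end{document}
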